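\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\tsphere}{\mathbb{S}^3}
\newcommand{\vol}{\mathbf{v}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A Short Proof of the Strong Field Asymptotics for Erd\H{o}s-Solovej Zero Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
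The Hopf map and stereographic projection turn a $2$-form $\beta$ on $\sphere$ into a magnetic field $B$ on $\R^3$. For $\beta$ of non-zero flux, Elton found the leading asymptotics of the number of zero modes of the Weyl-Dirac operators $\D_{tB}$ with $0\le t\le T$. We give a short proof of his theorem, which also supplies a remainder estimate:
\[
\sum_{0\le t\le T}\dim\Ker\D_{tB}
=\frac{T^2}{8\pi^2}\,\biggl\lvert\int_{\sphere}\beta\biggr\rvert\int_{\sphere}\abs{\beta}
+O\Bigl(\frac{T^2}{\log T}\Bigr).
\]
After Erd\H{o}s and Solovej's separation of variables, the work is done by the product form of Weyl's inequality and the Cauchy-Pompeiu formula.
\end{abstract}

\section{Introduction}

Let $A=\sum_jA_j\,dx_j$ be a smooth real $1$-form on $\R^3$, with magnetic field $B=dA$. Writing $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, consider the self-adjoint Weyl-Dirac operator
\[
\D_B=\sum_{j=1}^3\sigma_j(-i\partial_j-A_j)
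\]
in $L^2(\R^3,\C^2)$. Up to unitary equivalence it depends only on $B$. The non-zero elements of its kernel are called \emph{zero modes}.

Zero modes are an obstruction to the stability of Coulomb systems in magnetic fields (\cite{FLL}). The first examples are due to Loss and Yau (\cite{LY}), and a large geometric family was found by Erd\H{o}s and Solovej (\cite{ES}). A generic field has none (\cite{BE}, \cite{E1}), so it is natural to count them along a whole ray of fields, by means of
\[
\N_B(T)=\sum_{0\le t\le T}\dim\Ker\D_{tB}.
\]
For $A\in L^3$ Elton and Ta showed that $\N_B(T)=O(T^3)$ (\cite{ET}). For the fields of \cite{ES} the exact rate of growth is known.

Let $\vol$ be the area form of the unit sphere $\sphere$. For a smooth real $2$-form $\beta=f\vol$ put $\abs{\beta}=\abs{f}\vol$, and define the \emph{flux} by $\Phi(\beta)=\frac1{2\pi}\int_{\sphere}\beta$.

\begin{defn}
The \emph{Erd\H{o}s-Solovej field} of $\beta$ is $B=\iota^*h^*\beta$, where $h:\tsphere\to\sphere$ is the Hopf map and $\iota:\R^3\to\tsphere$ is inverse stereographic projection.
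\end{defn}

We prove the following.

\begin{thm}\label{main:thm}
If $B$ is the Erd\H{o}s-Solovej field of $\beta$ and $\Phi(\beta)\neq0$ then
\begin{equation}\label{main:eq}
\N_B(T)=\tfrac12\,\abs{\Phi(\beta)}\,\Phi(\abs{\beta})\,T^2+O(T^2/\log T)
\quad\text{as $T\to+\infty$.}
\end{equation}
\end{thm}

With remainder $o(T^2)$ this is Elton's theorem \cite[Theorem 1.1]{E3}; its lower bound first appeared in Ta's thesis \cite{Ta}. We know of no other proof. We follow \cite{E3} in reducing the problem to Dirac operators on $\sphere$, and in the continuity argument for the lower bound. The two substantial steps are done differently.

The first step is to bound the number of zero modes by the number of small eigenvalues on $\sphere$. In \cite{E3} this uses the additive form of Weyl's inequality, whose two sides must be shown to agree to leading order. That requires $L^1$ estimates for spin fields, control of the analytic eigenvalue branches, and a perturbation analysis of the singular values of a doubled system. We use the product form of the inequality, for which crude norm bounds are enough, and all of this analysis drops out. The product form is a standard tool for counting eigenvalues of non-self-adjoint operators; it was applied to a Dirac pencil on the line in \cite[Lemma 3.4]{ELP}.

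The second step is to count the small eigenvalues. In \cite{E3} the count is transferred from the separate paper \cite{E2}. We prove it directly by computing the local density of states. The strategy comes from complex geometry: the density is treated as an extremal function, as in Berman's proof \cite{B} of Demailly's holomorphic Morse inequalities \cite{D}, and is tested on peak sections, as in \cite{Ti}. Much finer expansions, away from the zeros of the field, can be found in \cite{HM}. In our setting a single mean value inequality replaces the rescaling, compactness and microlocal arguments of \cite{B} and \cite{HM}.

Beyond textbook analysis we rely only on the results of \cite{ES} recalled in Sections \ref{dirac:sec} and \ref{red:sec}, and on Weyl's inequality. No result of \cite{E2} or \cite{E3} is assumed.

\medskip

Section \ref{dirac:sec} collects facts about Dirac operators on $\sphere$. In Section \ref{red:sec} we deduce Theorem \ref{main:thm} from the asymptotics of a sequence $\N_k$ (Theorem \ref{Nk:thm}). This sequence is compared with the number of small eigenvalues from below in Section \ref{low:sec} and from above in Section \ref{up:sec}. The small eigenvalues are counted in Section \ref{azm:sec}.

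\subsubsection*{Notation}

Eigenvalues are counted with multiplicity. For sections, $\abs{\cdot}$, $\norm{\cdot}$ and $\norm{\cdot}_\infty$ are the pointwise, $L^2$ and supremum norms. We put $f_\pm=\max\{\pm f,0\}$. For $z=x_1+ix_2$ we write $\partial=\frac12(\partial_1-i\partial_2)$, $\dbar=\frac12(\partial_1+i\partial_2)$ and $d^2z=dx_1\wedge dx_2$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\beta$ and on choices fixed once and for all.

\section{Dirac operators on $\sphere$}\label{dirac:sec}

The material in this section can be found in \cite{ES}. For each $k\in\Z$ there is a spin$^c$ spinor bundle $\Psi^{(k)}$ over $\sphere$ whose spin$^c$ connections have as magnetic $2$-forms exactly the $2$-forms of flux $k$. Each such connection has a Dirac operator $D$. This is elliptic and self-adjoint with compact resolvent, and it is determined up to gauge equivalence by the magnetic $2$-form. Let $\sigma$ denote Clifford multiplication. If $\omega$ is a real $1$-form then $\sigma(\omega)$ is hermitian with pointwise norm $\abs{\omega}$, and $D-\sigma(\omega)$ is again a Dirac operator, whose magnetic $2$-form exceeds that of $D$ by $d\omega$.

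Put $\gamma=-i\sigma(\theta_1)\sigma(\theta_2)$, where $\theta_1,\theta_2$ is an oriented orthonormal coframe. Then $\gamma$ is a self-adjoint involution which anticommutes with every Dirac operator. Its eigenspaces for $\pm1$ are line bundles $L_\pm$, and $D$ maps sections of $L_\pm$ to sections of $L_\mp$. The Aharonov-Casher theorem (\cite{AC}) takes the following form on the sphere (\cite{ES}).

\begin{thm}\label{AC:thm}
The kernel of a Dirac operator on $\Psi^{(k)}$ has dimension $\abs{k}$, and $\gamma$ acts on it as $\sgn k$.
\end{thm}

We also need a local formula. Let $z$ be an oriented coordinate on a disc in which the metric is $\Omega^2\abs{dz}^2$, and suppose that the magnetic $2$-form there is $\Delta\varphi\,d^2z$ with $\varphi$ real. By conformal covariance \cite[Theorem 4.3]{ES}, $D=\Omega^{-3/2}D'\Omega^{1/2}$, where $D'$ is a Euclidean Dirac operator with the same magnetic $2$-form. After a gauge transformation $D'=\sigma_1(-i\partial_1+\partial_2\varphi)+\sigma_2(-i\partial_2-\partial_1\varphi)$. Thus in a suitable unitary frame we have $\gamma=\sigma_3$ and
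\begin{equation}\label{local:eq}
D=-2i\,\Omega^{-3/2}
\begin{pmatrix}0&e^{\varphi}\,\partial\,e^{-\varphi}\\ e^{-\varphi}\,\dbar\,e^{\varphi}&0\end{pmatrix}
\Omega^{1/2}.
\end{equation}

\section{Reduction to $\sphere$}\label{red:sec}

The map $\xi\mapsto\sigma_2\bar\xi$ intertwines $\D_B$ and $\D_{-B}$. Hence $\N_{cB}(T)=\N_B(\abs{c}T)$ for real $c\neq0$, and it is enough to prove \eqref{main:eq} when $\Phi(\beta)=1$. From now on we fix $\beta=f\vol$ of flux $1$, together with a real $1$-form $\alpha$ such that $\beta=\frac12\vol+d\alpha$.

Let $D_k$ be a Dirac operator on $\Psi^{(k)}$ with magnetic $2$-form $k\beta$. For $s\in\R$ put
\[
D_{k,s}=D_k-s\,\sigma(\alpha),
\]
which has magnetic $2$-form $\frac k2\vol+(k+s)\,d\alpha$. The next result is due to Erd\H{o}s and Solovej \cite[Theorems 8.1 and 8.7]{ES}. They work on the sphere of radius $1/2$; as in \cite{E3}, we state it for the unit sphere.

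\begin{thm}\label{ES:thm}
Let $t\in\R$. For each $k\in\Z$ put $s=t-k$ and list the numbers
\begin{itemize}
\item[(i)] $-\frac12+s\sgn k$, repeated $\abs{k}$ times;
\item[(ii)] $-\frac12\pm\sqrt{4\lambda^2+s^2}$, for every positive eigenvalue $\lambda$ of $D_{k,s}$.
\end{itemize}
Then $\dim\Ker\D_{tB}$ is the total number of zeros in these lists.
\end{thm}

For fixed $k$ the list is just the spectrum of
\[
H_k(s)=2D_{k,s}+s\gamma-\tfrac12 .
\]
Indeed, $\Ker D_{k,s}$ gives (i) by Theorem \ref{AC:thm}. If $D_{k,s}\xi=\lambda\xi$ with $\lambda>0$, then $2D_{k,s}+s\gamma$ acts on the span of $\xi$ and $\gamma\xi$ by the matrix $\bigl(\begin{smallmatrix}2\lambda&s\\ s&-2\lambda\end{smallmatrix}\bigr)$, which gives (ii). Therefore
\begin{equation}\label{sum:eq}
\dim\Ker\D_{tB}=\sum_{k\in\Z}\dim\Ker H_k(t-k).
\end{equation}
Since $D_{k,s}$ and $\gamma$ anticommute,
\begin{equation}\label{square:eq}
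\bigl(H_k(s)+\tfrac12\bigr)^2=4D_{k,s}^2+s^2\ge s^2 .
\end{equation}
In particular $H_k(s)$ has trivial kernel unless $\abs{s}\le\frac12$. Set
\[
\N_k=\sum_{\abs{s}\le1/2}\dim\Ker H_k(s).
\]

\begin{thm}\label{Nk:thm}
Every $\N_k$ is finite, and $\N_k=\Phi(\abs{\beta})\,k+O(k/\log k)$ as $k\to+\infty$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main:thm}]
By \eqref{sum:eq},
\[
\sum_{1\le k\le T-1/2}\N_k\;\le\;\N_B(T)\;\le\sum_{0\le k\le T+1/2}\N_k .
\]
By Theorem \ref{Nk:thm} both sums are $\frac12\Phi(\abs{\beta})\,T^2+O(T^2/\log T)$.
\end{proof}

\section{The lower bound}\label{low:sec}

Let $\n_k(R)$ be the number of eigenvalues of $D_k$ in $[-R,R]$. Both halves of Theorem \ref{Nk:thm} come from comparing $\N_k$ with this quantity, whose asymptotics we prove in Section \ref{azm:sec}.

\begin{thm}\label{nk:thm}
As $k\to+\infty$ we have $\n_k(R)=\Phi(\abs{\beta})\,k+O(k/\log k)$, uniformly for $\frac18\le R\le k^{1/8}$.
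\end{thm}

\begin{proof}[Proof of the lower bound in Theorem \ref{Nk:thm}]
Let $k\ge1$ and let $\lambda_1(s)\le\lambda_2(s)\le\dots$ be the positive eigenvalues of $D_{k,s}$. This operator has symmetric spectrum and a $k$-dimensional kernel, so $\lambda_j(s)^2$ is the $(k+2j)$th eigenvalue of $D_{k,s}^2$. By the min-max principle $\lambda_j$ is therefore continuous.

If $\lambda_j(0)\le\frac18$ then $4\lambda_j(s)^2+s^2-\frac14$ is negative at $s=0$ and positive at $s=\pm\frac12$. It thus vanishes at least twice, and each time it gives a zero of type (ii). Type (i) gives a further $k$ zeros at $s=\frac12$. Hence
\[
\N_k\ge k+2\,\#\bigl\{j:\lambda_j(0)\le\tfrac18\bigr\}=\n_k\bigl(\tfrac18\bigr),
\]
and Theorem \ref{nk:thm} applies.
\end{proof}

\section{The upper bound}\label{up:sec}

We use Weyl's inequality (\cite{W}) in the following form. Let $K$ be a compact operator with singular values $\mu_1\ge\mu_2\ge\dots$, and let $\kappa_1,\dots,\kappa_N$ be non-zero eigenvalues of $K$, none repeated more often than its algebraic multiplicity. Then
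\begin{equation}\label{weyl:eq}
\abs{\kappa_1\cdots\kappa_N}\le\mu_1\cdots\mu_N .
\end{equation}

\begin{lem}\label{weyl:lem}
Put $a=1+2\norm{\alpha}_\infty$. For every $k\in\Z$ and $R\ge2a$, the number $\N_k$ is finite and
\[
\Bigl(1-\frac{\log(3a)}{\log R}\Bigr)\N_k\le\n_k(R).
\]
\end{lem}

\begin{proof}
Set $H=H_k(1)$ and $J=2\sigma(\alpha)-\gamma$. Then $\norm{J}\le a$ and $H_k(s)=H-(s-1)J$. By \eqref{square:eq}, $H$ is invertible with $\norm{H^{-1}}\le2$. The operator $K=H^{-1}J$ is compact, and it acts on $\Ker H_k(s)$ as multiplication by $(s-1)^{-1}$. So $K$ has at least $N=\N_k$ eigenvalues of modulus at least $\frac23$; in particular $N$ is finite.

Put $n=\n_k(R)$; we may assume that $N>n$. Since $\norm{H-2D_k}\le a+\frac12\le R$, we have $\norm{H\xi}\ge R\norm{\xi}$ whenever $\xi$ is orthogonal to the $n$ eigenfunctions of $D_k$ counted by $\n_k(R)$. Thus $H$ has at most $n$ eigenvalues in $(-R,R)$. The singular values of $K$ therefore satisfy $\mu_j\le2a$ for all $j$, and $\mu_j\le a/R$ for $j>n$. Now \eqref{weyl:eq} gives
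\[
(2/3)^N\le(2a)^N R^{-(N-n)},
\]
that is, $(N-n)\log R\le N\log(3a)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Nk:thm}]
For large $k$ take $R=k^{1/8}$ in Lemma \ref{weyl:lem}. Then $\N_k\le\bigl(1+O(1/\log k)\bigr)\,\n_k(k^{1/8})$, and Theorem \ref{nk:thm} applies.
\end{proof}

\section{Approximate zero modes on $\sphere$}\label{azm:sec}

It remains to prove Theorem \ref{nk:thm}. Throughout this section $k$ is large, and all estimates are uniform in the point $p\in\sphere$ and in $R\in[\frac18,k^{1/8}]$. We write $X\approx Y$ to mean $X=(1+O(k^{-1/5}))Y$.

We first observe that near any point $D_k$ looks like $\dbar$ with a Gaussian weight.

\begin{lem}\label{model:lem}
Fix $p\in\sphere$ and a sign $\pm$, and put $b=\pm f(p)$. There is a coordinate $z$ centred at $p$, and a bijection $\xi\leftrightarrow u$ between smooth sections of $L_\pm$ and smooth complex functions on $U=\{\abs{z}<2k^{-2/5}\}$, such that $\abs{\xi(p)}=\abs{u(0)}$ and, on $U$,
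\begin{equation}\label{model:eq}
\vol\approx d^2z,\qquad
\abs{\xi}\approx e^{-kb\abs{z}^2/4}\,\abs{u},\qquad
\abs{D_k\xi}\approx2e^{-kb\abs{z}^2/4}\,\abs{\dbar u}.
\end{equation}
\end{lem}

\begin{proof}
Take an oriented stereographic coordinate centred at $p$, scaled so that $\Omega=(1+\abs{z}^2/4)^{-1}$. Solve $\Delta\varphi=f\Omega^2$ on the unit disc by taking the logarithmic potential of a fixed smooth cut-off of $f\Omega^2$. The third derivatives of $\varphi$ are then bounded uniformly in $p$. The second order Taylor polynomial of $\varphi$ at $0$ is $f(p)\abs{z}^2/4$ plus a harmonic polynomial, and we subtract the latter from $\varphi$. Now
\[
\varphi=\tfrac14f(p)\abs{z}^2+O(\abs{z}^3),
\]
so on $U$ we have $e^{\mp k\varphi}\approx e^{-kb\abs{z}^2/4}$ and $\Omega\approx1$.

Apply \eqref{local:eq} with $k\varphi$ in place of $\varphi$, and identify $\xi$ with its one non-trivial component. Put $u=\Omega^{1/2}e^{k\varphi}\xi$ for $L_+$, and $u=\Omega^{1/2}e^{-k\varphi}\bar\xi$ for $L_-$. In both cases $\abs{\xi}=\Omega^{-1/2}e^{\mp k\varphi}\abs{u}$ and $\abs{D_k\xi}=2\Omega^{-3/2}e^{\mp k\varphi}\abs{\dbar u}$.
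\end{proof}

The key estimate is the following mean value inequality.

\begin{lem}\label{mean:lem}
For every smooth section $\xi$ of $L_\pm$ and every $p\in\sphere$,
\[
\abs{\xi(p)}\le\Bigl(\frac{kf_\pm(p)}{2\pi}+\frac{Ck}{\log k}\Bigr)^{1/2}\norm{\xi}
+k^{-1/4}\norm{D_k\xi}_\infty .
\]
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{model:lem}, and define $r>0$ by $kr^2\norm{f}_\infty=\frac12\log k$. The disc $V=\{\abs{z}\le r\}$ lies in $U$, and $e^{kb\abs{z}^2/4}\le k^{1/8}$ on $V$. For $0<\tau\le r$ the Cauchy-Pompeiu formula reads
\[
u(0)=\frac1{2\pi}\int_0^{2\pi}u(\tau e^{i\theta})\,d\theta-\frac1\pi\int_{\abs{z}<\tau}\frac{\dbar u}{z}\,d^2z .
\]
By \eqref{model:eq} the last term has modulus at most
\[
2r\sup_V\abs{\dbar u}\le Crk^{1/8}\norm{D_k\xi}_\infty\le k^{-1/4}\norm{D_k\xi}_\infty .
\]
Now average over $\tau$, using the radial probability density $w=Z^{-1}e^{-kb\abs{z}^2/2}$ on $V$, where $Z$ is the normalising constant. This gives
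\[
\abs{\xi(p)}\le\Bigl\lvert\int_Vu\,w\,d^2z\Bigr\rvert+k^{-1/4}\norm{D_k\xi}_\infty .
\]
By the Cauchy-Schwarz inequality and \eqref{model:eq},
\[
\Bigl\lvert\int_Vu\,w\,d^2z\Bigr\rvert^2\le\int_V\abs{u}^2w\,d^2z\le(1+Ck^{-1/5})\,Z^{-1}\norm{\xi}^2 .
\]
If $b\le0$ then $Z\ge\pi r^2$. If $b>0$ then, with $y=kbr^2/2$,
\[
Z^{-1}=\frac{kb}{2\pi}\Bigl(1+\frac1{e^y-1}\Bigr)\le\frac{kb}{2\pi}\Bigl(1+\frac1y\Bigr)=\frac{kb}{2\pi}+\frac1{\pi r^2}.
\]
In either case $Z^{-1}\le kf_\pm(p)/(2\pi)+Ck/\log k$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nk:thm}]
Let $P$ be the spectral projection of $D_k$ for $[-R,R]$. It is a function of $D_k^2$, so it commutes with $\gamma$, and its range splits as $E_+\oplus E_-$ with $E_\pm$ consisting of smooth sections of $L_\pm$. The operator $D_k$ maps $E_\pm$ to $E_\mp$ with norm at most $R$. Choose an orthonormal basis $\{\xi_j\}$ of $E_\pm$ and put
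\[
\rho_\pm(p)=\sum_j\abs{\xi_j(p)}^2=\max\bigl\{\abs{\xi(p)}^2:\xi\in E_\pm,\ \norm{\xi}\le1\bigr\};
\]
the two expressions agree because $L_\pm$ is a line bundle. Since $\n_k(R)=\int_{\sphere}(\rho_++\rho_-)\,\vol$ and $f_++f_-=\abs{f}$, it suffices to show that
\begin{equation}\label{rho:eq}
\rho_\pm(p)=\frac{kf_\pm(p)}{2\pi}+O\Bigl(\frac{k}{\log k}\Bigr).
\end{equation}

\medskip

For the upper bound in \eqref{rho:eq}, let $S$ be the maximum of $\rho_\pm(p)^{1/2}$ over all $p$ and both signs. Then $\norm{\xi}_\infty\le S\norm{\xi}$ on $E_+$ and on $E_-$, so $\norm{D_k\xi}_\infty\le SR\norm{\xi}$ there too. As $R\le k^{1/8}$, Lemma \ref{mean:lem} gives
\begin{equation}\label{absorb:eq}
\rho_\pm(p)^{1/2}\le\Bigl(\frac{kf_\pm(p)}{2\pi}+\frac{Ck}{\log k}\Bigr)^{1/2}+k^{-1/8}S .
\end{equation}
Maximising the left hand side, we get $S\le Ck^{1/2}+k^{-1/8}S$, and so $S=O(k^{1/2})$. The last term in \eqref{absorb:eq} is therefore $O(k^{3/8})$, and squaring gives the upper bound.

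\medskip

The lower bound in \eqref{rho:eq} is trivial unless $b=\pm f(p)\ge1/\log k$, so assume this. Fix $\chi\in C_0^\infty(\{\abs{z}<2\})$ with $0\le\chi\le1$ and $\chi=1$ on the unit disc. Let $\eta$ be the section of $L_\pm$ which corresponds to $u(z)=\chi(k^{2/5}z)$ in Lemma \ref{model:lem}, extended by zero. Then $\abs{\eta(p)}=1$. Since $\dbar u$ vanishes for $\abs{z}\le k^{-2/5}$, \eqref{model:eq} gives
\[
\norm{\eta}^2\le(1+Ck^{-1/5})\,\frac{2\pi}{kb},
\qquad
\norm{D_k\eta}_\infty\le Ck^{2/5}\exp\Bigl(-\frac{k^{1/5}}{4\log k}\Bigr)=O(k^{-1}).
\]
Put $\zeta=\eta-P\eta$, a smooth section of $L_\pm$. By the spectral theorem
\[
\norm{\zeta}\le R^{-1}\norm{D_k\eta}=O(k^{-1}).
\]
Also $D_k\zeta=D_k\eta-PD_k\eta$ with $PD_k\eta\in E_\mp$, so
\[
\norm{D_k\zeta}_\infty\le\norm{D_k\eta}_\infty+S\norm{D_k\eta}=O(k^{-1/2}).
\]
Lemma \ref{mean:lem} now shows that $\abs{\zeta(p)}=O(k^{-1/2})$. Since $P\eta\in E_\pm$ and $\norm{P\eta}\le\norm{\eta}$, we conclude that
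\[
\rho_\pm(p)\ge\frac{\abs{(P\eta)(p)}^2}{\norm{\eta}^2}\ge(1-Ck^{-1/5})\,\frac{kb}{2\pi}.
\]
This completes the proof of \eqref{rho:eq}.
\end{proof}

\end{document}
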